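# A short proof of the weak type (1,1) inequality for noncommutative Vilenkin–Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Zhao proved that the partial sums of noncommutative Vilenkin–Fourier series are uniformly of weak type (1,1), for arbitrary Vilenkin groups. We give a short proof with the explicit constant $6\sqrt2$. We view a partial sum as a Schur multiplier. At every dyadic scale, its symbol is constant on all but three blocks of each block row and each block column. This property and Cuculescu's construction give the inequality without any kernel estimate.

## 1. Introduction

### Setting

Let $(m_k)_{k\ge0}$ be any sequence of integers $m_k\ge2$, and let $G=\prod_k\mathbb Z_{m_k}$ carry its Haar probability measure. Put $M_0=1$ and $M_{k+1}=m_kM_k$. Each integer $\gamma\ge0$ has an expansion $\gamma=\sum_k\gamma_kM_k$ with digits $0\le\gamma_k<m_k$. The characters of $G$ are
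$$\phi_\gamma(z)=\prod_k e^{2\pi i\gamma_kz_k/m_k}.$$
We write $\ominus$ for digitwise subtraction modulo $m_k$, so that $\phi_{\xi\ominus\eta}=\phi_\xi\overline{\phi_\eta}$.

Let $\mathcal N$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $(\beta_z)_{z\in G}$ be a pointwise weak\*-continuous action of $G$ on $\mathcal N$ by trace-preserving automorphisms. For $f\in L_p(\mathcal N)$, $1\le p<\infty$, define
$$f_\gamma=\int_G\overline{\phi_\gamma(z)}\,\beta_z(f)\,dz,\qquad S_nf=\sum_{\gamma<n}f_\gamma .$$
Then $\beta_z(f_\gamma)=\phi_\gamma(z)f_\gamma$. Both settings of [HZ] are special cases.

**(a) Operator-valued functions.** Take $\mathcal N=L_\infty(G)\bar\otimes\mathcal M$ with $\mathcal M$ semifinite, and $\beta_zf=f(\cdot+z)$. Then $f_\gamma=\widehat f(\gamma)\phi_\gamma$, and $S_n$ is the partial sum in [HZ, Theorem 1.2].

**(b) The hyperfinite $\mathrm{II}_1$ factor.** Take $\mathcal N=\mathcal R=\bigotimes_k\mathbb M_{m_k}$. In the $k$-th factor let $U_k=\sum_je^{2\pi ij/m_k}e_{jj}$ and $W_k=\sum_je_{j,j+1}$, with indices in $\mathbb Z_{m_k}$. Use the group and digits of the doubled sequence $(m_0,m_0,m_1,m_1,\dots)$, and put
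$$V_\gamma=\bigotimes_kU_k^{\gamma_{2k}}W_k^{\gamma_{2k+1}},\qquad \beta_z=\bigotimes_k\operatorname{Ad}\big(W_k^{z_{2k}}U_k^{-z_{2k+1}}\big).$$
Since $W_kU_k=e^{2\pi i/m_k}U_kW_k$, we have $\beta_z(V_\gamma)=\phi_\gamma(z)V_\gamma$. The $V_\gamma$ are orthonormal and span a dense subspace of $L_1(\mathcal R)$, so $f_\gamma=\tau(fV_\gamma^*)V_\gamma$. Thus $S_n$ is the partial sum in [HZ, Theorem 1.1].

**Theorem.** *For all $G,\mathcal N,\beta$ as above and all $n\ge1$,*
$$\|S_nf\|_{1,\infty}\le6\sqrt2\,\|f\|_1,\qquad f\in L_1(\mathcal N).\tag{1}$$
*There is also a universal constant $C$ such that, for $1<p<\infty$,*
$$\|S_nf\|_p\le C\max\Big\{p,\frac p{p-1}\Big\}\|f\|_p,\qquad f\in L_p(\mathcal N).\tag{2}$$

In [HZ] the constant in (2) is printed as $Cp/(p-1)$ for all $1<p<\infty$. This agrees with (2) on every bounded range of $p$, but it is false as $p\to\infty$. Section 5 shows that the order in (2) is optimal in both (a) and (b). The result of [HZ] is quoted with the correct order $p^2/(p-1)$ in [CH].

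### Previous results

Young [Y] proved the scalar weak type inequality for arbitrary Vilenkin groups. Dodds, Ferleger, de Pagter and Sukochev [DFPS] obtained noncommutative $L_p$ bounds for $1<p<\infty$ through generalized triangular truncations. Scheckter and Sukochev [SS] proved the noncommutative weak type inequality for bounded $(m_k)$. Chen and Hong [CH] proved $L_p$ bounds with values in any UMD space, for $1<p<\infty$.

The general weak type inequality, with an unspecified universal constant, is due to Hong and Zhao [HZ]. Theirs is the only earlier proof I know. It modifies the noncommutative Calderón–Zygmund decomposition of [CCP] so that the bad parts satisfy two cancellation conditions. It then needs uniform bounds for the corresponding local projections, Young's five-term formula for the Dirichlet kernel, and $L_1$ and $L_2$ regularity estimates for cotangent kernels.

### What is new

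The contribution of this paper is a shorter proof that needs none of those steps and gives an explicit constant. It consists of a weak type criterion for Schur multipliers (Lemma 1) and a count of dyadic arcs (Lemma 2). The bad part requires no norm estimate, because its image has small support.

Several ideas are borrowed.

- The projections are Cuculescu's [C]. Their use for weak type bounds of transforms goes back to Randrianantoanina [R].
- Passing from Fourier to Schur multipliers is standard; see [NR].
- Counting nonconstant blocks along a chain of partitions is the idea behind twin-width [BKTW].
- The closest result to Lemma 1 is due to Tian [T, Section 4]. He applies Cuculescu's construction to a binary tree of blocks, including the bound $2\lambda$ in (5) below, and splits the image into a Hilbert–Schmidt part and a low-rank part.

Tian's criterion requires the symbol to have bounded rank on $A\times A^c$ for every cell $A$. This fails for the partitions used here: when $m_0=2n$, the block between the two halves of $\mathbb Z_{m_0}$ is triangular of rank $n-1$. Lemma 1 instead allows a bounded number of arbitrary blocks in each row and column.

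### Standard facts

For a $\tau$-measurable operator $x$ and $t\ge0$, put $\nu_t(x)=\tau(1_{(t,\infty)}(|x|))$. Thus $\|x\|_{1,\infty}=\sup_{t>0}t\,\nu_t(x)$. We use Hölder's inequality, Chebyshev's inequality $\nu_t(x)\le t^{-2}\|x\|_2^2$, and
$$\nu_{s+t}(x+y)\le\nu_s(x)+\nu_t(y),\qquad \nu_0(ex)\le\tau(e),\qquad\nu_0(xe)\le\tau(e),\tag{3}$$
where $s,t\ge0$ and $e$ is a projection; see [FK]. The proof of (1) uses no other external result. For (2) we also use duality and the Riesz–Thorin theorem for noncommutative $L_p$ spaces [PX].

## 2. A criterion for Schur multipliers

Let $X$ be a finite set. A *binary chain* is a sequence $\mathcal P_0,\dots,\mathcal P_L$ of partitions of $X$ such that $\mathcal P_0$ consists of the singletons, $\mathcal P_L=\{X\}$, and each cell of $\mathcal P_j$ is a union of at most two cells of $\mathcal P_{j-1}$.

Let $\sigma:X\times X\to\mathbb C$. Call a pair $(A,B)\in\mathcal P_j^2$ *mixed* if $\sigma$ is not constant on $A\times B$. Say that $\sigma$ has *width at most $d$* along the chain if, for each $j$, every cell of $\mathcal P_j$ is the first entry of at most $d$ mixed pairs in $\mathcal P_j^2$, and the second entry of at most $d$.

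Equip $\mathbb M_X\otimes\mathcal N$ with the product of the normalized matrix trace and $\tau$, again denoted by $\tau$. Write $\sigma\circ x=(\sigma(\xi,\eta)x_{\xi\eta})_{\xi,\eta\in X}$. If $|\sigma|\le1$, then $\|\sigma\circ x\|_2\le\|x\|_2$.

**Lemma 1.** *If $|\sigma|\le1$ and $\sigma$ has width at most $d$ along a binary chain, where $d\ge1$, then*
$$\|\sigma\circ x\|_{1,\infty}\le2\sqrt{6d}\,\|x\|_1,\qquad x\in L_1(\mathbb M_X\otimes\mathcal N).$$

*Proof.* Assume $\|x\|_1=1$. By polar decomposition, write $x=a^*b$ with $\|a\|_2=\|b\|_2=1$. For $A\subset X$, let $e_A$ be the diagonal projection onto the coordinates in $A$. Fix $\lambda>0$.

**Step 1: Cuculescu's projections.** Put $q_{-1}=1$. For $0\le j\le L$, define
$$h_j=\sum_{A\in\mathcal P_j}e_Aq_{j-1}a^*a\,q_{j-1}e_A,\qquad p_j=1_{(\lambda,\infty)}(h_j),\qquad q_j=q_{j-1}-p_j .$$
By induction, $q_{j-1}$, $p_j$ and $q_j$ are projections that commute with $e_A$ for every $A\in\mathcal P_j$. Indeed, if $q_{j-1}$ has this property, then $h_j$ is supported under $q_{j-1}$ and commutes with these $e_A$. The same then holds for $p_j$ and $q_j$, and the next partition is coarser.

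Put $q=q_L$, so that $q+\sum_jp_j=1$. Since $\lambda\tau(p_j)\le\tau(p_jh_j)=\|ap_j\|_2^2$, we have
$$\|aq\|_2^2+\sum_j\|ap_j\|_2^2=1,\qquad \tau(1-q)\le\frac1\lambda.\tag{4}$$
Moreover, for $A\in\mathcal P_j$,
$$\|aq_je_A\|_\infty^2\le\lambda\quad(j\ge0),\qquad\|aq_{j-1}e_A\|_\infty^2\le2\lambda\quad(j\ge1).\tag{5}$$
The first bound holds because $|aq_je_A|^2=e_Aq_jh_jq_je_A\le\lambda$. For the second, $aq_{j-1}e_Aq_{j-1}a^*$ is a sum of at most two operators $aq_{j-1}e_{A'}q_{j-1}a^*$ with $A'\in\mathcal P_{j-1}$. Each has norm at most $\lambda$ by the first bound.

The same construction for $b$ gives projections $p_j',q_j',q'$ satisfying (4) and (5) with $b$ in place of $a$.

**Step 2: the decomposition.** Put
$$x_j=q_{j-1}xq_{j-1}'-q_jxq_j'=p_jxq_{j-1}'+q_jxp_j'.$$
Then $x=qxq'+\sum_jx_j$. We keep only the mixed blocks of each $x_j$:
$$g=qxq'+\sum_{j=1}^L\ \sum_{(A,B)\in\mathcal P_j^2\text{ mixed}}e_Ax_je_B .$$
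There are no mixed pairs at level $0$, since its cells are singletons.

The difference $x-g$ is the sum of the remaining blocks $e_Ax_je_B$, and $\sigma$ acts on each of them as a scalar. Hence $y=\sigma\circ(x-g)$ is a linear combination of operators
$$e_Ax_je_B=p_j(e_Axe_B)q_{j-1}'+q_j(e_Axe_B)p_j',\qquad A,B\in\mathcal P_j.$$
Since $qp_j=0=p_j'q'$, it follows that $qyq'=0$. Thus $y=(1-q)y+qy(1-q')$, and (3) and (4) give
$$\nu_0(y)\le2/\lambda.\tag{6}$$

**Step 3: the $L_2$ norm of $g$.** The operator $g$ is a sum of terms
$$qxq',\qquad(e_Ap_j)\,x\,(q_{j-1}'e_B),\qquad(e_Aq_j)\,x\,(p_j'e_B).$$
Any two of these terms have orthogonal left projections or orthogonal right projections, so they are orthogonal in $L_2$. By $x=a^*b$, Hölder's inequality and (5), their squared $L_2$ norms are at most
$$\lambda\|bq'\|_2^2,\qquad2\lambda\|ap_je_A\|_2^2,\qquad\lambda\|bp_j'e_B\|_2^2,$$
respectively. The first of these bounds uses $\mathcal P_L=\{X\}$.

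At each level, a given $A$ occurs at most $d$ times, and so does a given $B$. Therefore, by (4),
$$\|g\|_2^2\le\lambda\|bq'\|_2^2+2d\lambda\sum_j\|ap_j\|_2^2+d\lambda\sum_j\|bp_j'\|_2^2\le3d\lambda.\tag{7}$$

Finally, (3), (6), (7) and Chebyshev's inequality give, for $t>0$,
$$\nu_t(\sigma\circ x)\le\nu_t(\sigma\circ g)+\nu_0(y)\le\frac{3d\lambda}{t^2}+\frac2\lambda.$$
For $\lambda=t\sqrt{2/(3d)}$, the right side equals $2\sqrt{6d}/t$. $\square$

## 3. The Vilenkin symbol has width at most three

Fix $n\ge1$ and choose $N$ with $n<M_N$. The set $X=\{0,\dots,M_N-1\}$ is a group under digitwise addition. Define
$$\sigma_n(\xi,\eta)=\begin{cases}1,&\xi\ominus\eta<n,\\0,&\text{otherwise},\end{cases}\qquad\xi,\eta\in X.$$

**Lemma 2.** *The symbol $\sigma_n$ has width at most $3$ along a binary chain.*

*Proof.* A dyadic arc of length $2^{-\ell}$ is a set $[i2^{-\ell},(i+1)2^{-\ell})$ in $\mathbb T=\mathbb R/\mathbb Z$. Choose $r$ with $2^r\ge\max_{k<N}m_k$. For $0\le k<N$ and $0\le\ell\le r$, let $\mathcal P_{k,\ell}$ classify the points $\xi\in X$ by two data:

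- the high digits $(\xi_i)_{i>k}$;
- the dyadic arc of length $2^{-\ell}$ that contains $\xi_k/m_k$.

The arc determines $\xi_k$ when $\ell=r$ and carries no information when $\ell=0$. Each dyadic arc is the union of its two halves. Hence
$$\mathcal P_{0,r},\ \mathcal P_{0,r-1},\ \dots,\ \mathcal P_{0,0}=\mathcal P_{1,r},\ \mathcal P_{1,r-1},\ \dots,\ \mathcal P_{N-1,0}$$
is a binary chain.

Let $(A,B)$ be a mixed pair of cells of $\mathcal P_{k,\ell}$, with arcs $I$ and $J$. For $(\xi,\eta)\in A\times B$, the high digits of $\gamma=\xi\ominus\eta$ are fixed. They must equal those of $n$, since otherwise they alone would decide whether $\gamma<n$. So the high digits of either cell determine those of the other.

Next, $\gamma_k/m_k$ lies in the connected set $I-J\subset\mathbb T$. Put $\theta=n_k/m_k$. If $I-J$ contained neither $0$ nor $\theta$, it would lie in $(0,\theta)$ or in $(\theta,1)$. Then $\gamma_k<n_k$ on all of $A\times B$, or $\gamma_k>n_k$ on all of $A\times B$, and the pair would not be mixed. Therefore
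$$I=J\qquad\text{or}\qquad I\cap(J+\theta)\ne\varnothing.$$
A translate of a dyadic arc meets at most two dyadic arcs of the same length. So each $I$ allows at most three arcs $J$, and each $J$ allows at most three arcs $I$. $\square$

## 4. Proof of the theorem

**The weak type inequality.** Keep $n,N,X$ as in Section 3, and let $H=\{z\in G:z_0=\dots=z_{N-1}=0\}$. Since $\sum_{\gamma\in X}\phi_\gamma=M_N1_H$, the operator $S_{M_N}$ is the average of $\beta_z$ over $H$. It is therefore a contraction on every $L_p(\mathcal N)$.

Consider the circulant matrix
$$\pi(f)=(f_{\xi\ominus\eta})_{\xi,\eta\in X}.$$
The scalar unitary matrix $\Phi=(M_N^{-1/2}\phi_\xi(z))_{z\in G/H,\ \xi\in X}$ diagonalizes it. Indeed, substituting $\gamma=\xi\ominus\eta$ gives
$$(\Phi\,\pi(f)\,\Phi^*)_{z,w}=\sum_{\gamma\in X}\phi_\gamma(z)f_\gamma\cdot\frac1{M_N}\sum_{\eta\in X}\phi_\eta(z-w)=\delta_{z,w}\,\beta_z(S_{M_N}f).$$
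The automorphisms preserve $\tau$ and the matrix trace is normalized, so $\nu_t(\pi(f))=\nu_t(S_{M_N}f)$ for all $t$.

We also have $S_{M_N}S_nf=S_nf$ and $\pi(S_nf)=\sigma_n\circ\pi(f)$. Lemmas 1 and 2 now give
$$\|S_nf\|_{1,\infty}=\|\sigma_n\circ\pi(f)\|_{1,\infty}\le6\sqrt2\,\|\pi(f)\|_1\le6\sqrt2\,\|f\|_1 .$$
This proves (1).

**The $L_p$ inequality.** The same identities give $\|S_nf\|_2\le\|f\|_2$, and the rest is the usual Marcinkiewicz argument.

Let $1<p<2$ and $f\in L_p(\mathcal N)$. For $t>0$, put $f^{(t)}=f\,1_{(t,\infty)}(|f|)$. Then $f^{(t)}\in L_1$ and $f-f^{(t)}\in L_2$, so
$$\nu_{2t}(S_nf)\le\frac{6\sqrt2}{t}\|f^{(t)}\|_1+\frac1{t^2}\|f-f^{(t)}\|_2^2.$$
Multiply by $2^pp\,t^{p-1}$ and integrate over $t>0$. The spectral theorem and Fubini's theorem give
$$\|S_nf\|_p^p\le2^pp\Big(\frac{6\sqrt2}{p-1}+\frac1{2-p}\Big)\|f\|_p^p.$$
This proves (2) for $1<p\le3/2$. Riesz–Thorin interpolation between $3/2$ and $2$ covers $3/2\le p\le2$.

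For $f\in L_p$ and $g\in L_{p/(p-1)}$, invariance of the trace gives $\tau(g^*f_\gamma)=\tau((g_\gamma)^*f)$. Hence $S_n$ has the same norm on $L_p$ as on $L_{p/(p-1)}$. This proves (2) for $p>2$. $\square$

## 5. The order in (2) is optimal

This section is not needed for the theorem. It justifies the correction made after the statement, using the classical Walsh example.

Let $m_k=2$ for all $k$, and take $\mathcal M=\mathbb C$ in (a). Fix $p\ge2$, and put
$$N=\lfloor p\rfloor,\qquad n=\sum_{j<N}4^j,\qquad D_n=\sum_{\gamma<n}\phi_\gamma.$$
Sorting the integers $\gamma<n$ by the highest digit at which they differ from $n$ gives
$$\phi_n(z)D_n(z)=\sum_{j<N}4^j(-1)^{z_{2j}}\,1_{\{z_i=0\text{ for all }i<2j\}}.$$
For $j<N$, the set where the first nonzero coordinate of $z$ is $z_{2j}$ has measure $4^{-j}/2$. On this set,
$$|D_n|=4^j-\sum_{i<j}4^i\ge\tfrac23\,4^j.$$
Thus $\|D_n\|_1\ge N/3$.

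Take $f=\operatorname{sgn}D_n$. Then $\|f\|_p\le1$, and $S_nf=f*D_n$ equals $\|D_n\|_1$ on the set $\{z_0=\dots=z_{2N-1}=0\}$, which has measure $4^{-N}$. Therefore
$$\|S_nf\|_p\ge4^{-N/p}\,\frac N3\ge\frac p{24}.$$
By duality, for all $1<p<\infty$,
$$\sup_n\|S_n\|_{L_p\to L_p}\ge\frac1{24}\max\Big\{p,\frac p{p-1}\Big\}.$$

The same lower bound holds in (b) with $m_k=2$. There the $U_k$ generate a trace-preserving copy of $L_\infty(\prod_k\mathbb Z_2)$, in which $\phi_\gamma$ corresponds to $V_{\tilde\gamma}$ with $\tilde\gamma=\sum_k\gamma_k4^k$. The map $\gamma\mapsto\tilde\gamma$ is increasing, so $S_{\tilde n}$ restricts on this copy to the $n$-th Walsh partial sum.
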